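# Four-colouring graphs without 6-cycles on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Wang proved that toroidal graphs with no $K_5^-$ and no 6-cycle are weakly 3-degenerate and have Alon–Tarsi number at most 4. We remove the hypothesis on $K_5^-$ and determine exactly which graphs without 6-cycles have each property, on both the torus and the Klein bottle. In particular, such a graph is 4-choosable if and only if it is 4-colourable. On the projective plane the only obstruction is $K_5$, which answers a question of Kostochka. On an arbitrary surface, the obstructions have size linear in the genus, apart from strings of copies of $K_5^-$.

## 1. Introduction

Graphs are finite and simple. "$F$-free" means having no subgraph isomorphic to $F$, and $K_n^-$ is $K_n$ minus an edge.

We write $\mathrm{ch}$, $\chi_P$, $\chi_{DP}$ and $\chi_{DPP}$ for the choice, paint, DP-chromatic and DP-paint numbers. The Alon–Tarsi number $\mathrm{AT}(G)$ is the least $k$ such that $P_G=\prod_{uv\in E(G)}(u-v)$ has a monomial with nonzero coefficient and all exponents below $k$. Here the vertices serve as variables.

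Weak degeneracy [2] is defined as follows. Given $f:V(G)\to\mathbb N$, deleting a vertex $u$ lowers $f$ by one at each neighbour of $u$. We may, however, *save* one neighbour $w$ with $f(w)<f(u)$, leaving $f(w)$ unchanged. The graph is *weakly $f$-degenerate* if all vertices can be deleted while $f$ stays nonnegative. The least constant $f$ for which this is possible is $\mathrm{wd}(G)$. By [1, 2, 9],
$$\chi\le \mathrm{ch}\le\chi_P\le \mathrm{AT},\qquad \mathrm{ch}\le\chi_{DP}\le\chi_{DPP}\le \mathrm{wd}+1 .$$

### Previous results

- Fijavž, Juvan, Mohar and Škrekovski [6] proved that $C_6$-free planar graphs are 3-degenerate.
- Cai, Wang and Zhu [3] proved that $C_6$-free toroidal graphs are 5-choosable. They conjectured that $K_5$ is the only obstruction to 4-choosability.
- Choi [5] disproved this with an infinite family of non-4-colourable graphs, and proved that $\{K_5^-,C_6\}$-free toroidal graphs are 4-choosable. He recorded Kostochka's question: is every $\{K_5,C_6\}$-free projective-planar graph 4-choosable?
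- Chen and Wang [4] proved that $\{K_5^-,C_6\}$-free toroidal graphs satisfy $\mathrm{wd}\le3$ and $\mathrm{AT}\le4$.

To my knowledge, [4] is the strongest previous result on the toroidal problem, and Kostochka's question has remained open. See also the survey [10].

### New results

A *bead* is a copy of $K_5^-$. Its two vertices of degree three are its *tips*, and the other three form its *core*.

Take a cycle of length $s+t$ and a matching of $t$ of its edges, called *links*. Replace each of the other $s$ edges $xy$ by a bead with tips $x,y$ and a new core. If $2s+t\ge7$, call the result a *necklace*. Let $N_s^0$ ($s\ge4$) and $N_s^1$ ($s\ge3$) be the necklaces with $s$ beads and with no link and one link, respectively. The graphs $N_s^1$ are counterexamples of the kind found by Choi.

Every necklace is $\{K_5,C_6\}$-free. It also embeds in both the torus and the Klein bottle: draw each bead on a cylinder with one tip on each boundary circle, and join the cylinders cyclically.

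**Theorem 1.** *Let $G$ be a $C_6$-free graph embeddable in the torus or the Klein bottle.*

*(a) Each of the conditions $\chi(G)\le4$, $\mathrm{ch}(G)\le4$, $\chi_P(G)\le4$, $\mathrm{AT}(G)\le4$ holds if and only if $G$ contains no $K_5$ and no $N_s^1$.*

*(b) Each of the conditions $\chi_{DP}(G)\le4$, $\chi_{DPP}(G)\le4$, $\mathrm{wd}(G)\le3$ holds if and only if $G$ contains no $K_5$, no $N_s^1$ and no $N_s^0$.*

*(c) $G$ is 4-degenerate.*

Every excluded graph contains $K_5^-$, so Theorem 1 implies the colouring theorems of [4, 5]. Part (a) is the correct form of the Cai–Wang–Zhu conjecture. The next theorem answers Kostochka's question.

**Theorem 2.** *Every $\{K_5,C_6\}$-free projective-planar graph satisfies $\mathrm{wd}\le3$ and $\mathrm{AT}\le4$.*

For general surfaces, consider the five properties
$$\chi\le4,\qquad \mathrm{ch}\le4,\qquad \chi_{DP}\le4,\qquad \mathrm{AT}\le4,\qquad \mathrm{wd}\le3 .$$
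An *obstruction* is a graph that fails one of these properties while all its proper induced subgraphs have that property.

A *string* is a sequence of beads $B_1,\dots,B_s$, where $B_i$ has tips $x_{i-1},x_i$, the beads are otherwise disjoint, and only the *ends* $x_0,x_s$ may have further neighbours. We allow $x_0=x_s$.

**Theorem 3.** *Let $g\ge2$, and let $H$ be a $C_6$-free obstruction of Euler genus at most $g$. Then $H$ is $K_5$, $N_s^0$ or $N_s^1$, or $H$ consists of a graph on at most $1260(g-2)$ vertices with at most $840(g-2)$ strings attached by their ends. If $H$ is $K_5^-$-free, then $|V(H)|\le420(g-2)$.*

*Moreover, for fixed $g$, 4-colourability of $C_6$-free graphs of Euler genus at most $g$ can be decided in polynomial time.*

**Theorem 4.** *There is a constant $c$ with the following property. If a $C_6$-free graph is embedded in a surface of Euler genus $g$, and every cycle of length at most $c\log(g+2)$ is contractible, then it satisfies $\mathrm{wd}\le3$ and $\mathrm{AT}\le4$.*

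All four theorems rest on one structural result, for which we need three more terms.

- A *light diamond* is an induced $K_4^-$ whose vertices all have degree 4 in the host graph.
- A bead is *plain* if its core vertices have degree 4 in the host graph.
- A vertex is *beaded* if it has degree 4 and lies in a plain bead, or has degree 6 and lies in two plain beads.

**Theorem 5.** *Let $G$ be a connected $\{K_5,C_6\}$-free graph of Euler genus $g$, with minimum degree at least 4 and no light diamond. Let $R$ be the set of vertices that are not beaded. Then*
$$|R|\le420(g-2),\qquad \sum_{v\in R}d(v)\le2520(g-2).$$
*If $R=\emptyset$, then $G$ is a necklace. In particular $g\ge2$, and $G$ is a necklace if $g=2$.*

We prove Theorem 5 in Sections 2 and 3. Grouping triangular faces into clusters is a standard device (cf. [6]). Several local facts in Section 2 have counterparts for $K_5^-$-free graphs in [4, 5], and the special treatment of $(3,4,5,4)$-vertices follows [4]. All of them are proved here.

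## 2. Local structure

Let $G$ be as in Theorem 5, with a cellular embedding of Euler genus $g$. A $k$-face has a boundary walk of length $k$, and a $k^+$-face has one of length at least $k$. We use the same notation for vertex degrees. A face is *short* if its length is at most 5.

A *corner* is a path $uvw$ whose two edges are consecutive around $v$. An *apex* of an edge is a common neighbour of its ends.

**(F1)** Facial walks do not backtrack, and each corner is traversed exactly once. The three paths $uvw$, $wvz$, $zvu$ cannot all be corners, since $d(v)\ge4$.

**(F2)** Short faces are bounded by cycles. A 6-face is not bounded by a cycle, so its walk has the form $bpqbrs$. We call the triangles $bpq$ and $brs$ its *lobes*. Two of the three 2-edge paths of a lobe are corners of the 6-face, so a lobe never bounds a 3-face. If $v$ occurs only once on a 6-face, in the corner $uvw$, then $uw$ is an edge of that face.

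**(F3)** Since $G$ is $C_6$-free, every apex of an edge of a 5-cycle lies on that cycle. Likewise, two distinct edges of a 4-cycle cannot have distinct apexes outside the cycle.

**(F4)** Let $abc$ be a 3-face and $f$ the face on the other side of $ab$. If $f$ is a 4-face, then $c\notin f$. If $f$ is a 5-face, then it has the form $abxcy$. This follows from (F1) and (F3).

**(F5)** If a $K_4$ is not contained in a bead, then at most one of its edges has an apex outside it. Otherwise (F3) gives a vertex adjacent to three of its vertices.

By a *wheel* we mean a 4-cycle together with a hub adjacent to its four vertices.

**Lemma 6.** *Let $X$ be a bead or an induced wheel. Every path that joins two vertices of $X$ and has no edge or inner vertex in $X$ has length at least 5. Hence every cycle of length at most 5 with an edge in $X$ lies in $X$.*

*Proof.* Beads are induced because $G$ is $K_5$-free. In both graphs, any two vertices are joined by paths of each of the lengths 2, 3 and 4. An outside path of length 2, 3 or 4 would therefore complete a 6-cycle. ∎

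It follows that distinct beads are edge-disjoint, and that a 3-face not contained in a bead has no edge in a bead. Call two such 3-faces adjacent if they share an edge. A *cluster* is the union of the faces in a component of this adjacency relation. Since no edge of a cluster lies in a bead, we have:

**(F6)** Five vertices that include both ends of an edge of a cluster span at most eight edges.

**Lemma 7.** *Every cluster is one of the following, where the named vertices are distinct:*

- *a triangle;*
- *a diamond, with faces $uva$ and $uvb$;*
- *a fan, with faces $cv_1v_2$, $cv_2v_3$ and $cv_3v_4$;*
- *an induced wheel whose four triangles are faces and whose hub is a 4-vertex.*

*Proof.* Add the faces one at a time. By (F1), the first two form a diamond, and a third face brings a new vertex and forms a fan.

A fourth face shares an edge with the 5-cycle $cv_1v_2v_3v_4$, so by (F3) it has no new vertex. It does not use $cv_2$ or $cv_3$. By (F6) it uses at most one edge outside the fan, and by (F1) it is not $v_1v_2v_3$ or $v_2v_3v_4$. So it is $cv_4v_1$.

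The resulting wheel is induced by (F6), and no further face can be added by Lemma 6. ∎

A *piece* is a bead or a cluster. Pieces are edge-disjoint, and $2\le d_X(v)\le4$ for each vertex $v$ of a piece $X$. An edge in no piece is *free*.

Each cluster $X$ has a boundary cycle. The face across a boundary edge is the *outer face* of that edge, and it is a $4^+$-face. A *chord* of $X$ is an edge of $G[V(X)]$ that is not in $X$. By (F6), a cluster has at most one chord. A chord with no apex outside $X$ is free, because every triangle through it contains an edge of $X$.

**Lemma 8.** *A corner whose edges lie in different pieces belongs to a $6^+$-face.*

*Proof.* If one of the pieces is a bead, apply Lemma 6. Otherwise the corner $u_2vu_3$ is not on a 3-face, and it lies between 3-faces $vu_1u_2$ and $vu_3u_4$ with $u_1,\dots,u_4$ distinct.

If its face is a 4-face $vu_2xu_3$, then by (F4) $vu_1u_2xu_3u_4$ is a 6-cycle. If it is a 5-face, then by (F4) it is $vu_2u_4u_1u_3$, contrary to (F6). ∎

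Call a 4-vertex *weak* if it lies in a cluster and its faces have lengths $3,4,5,4$ in cyclic order. The two edges at a weak vertex that lie on its 5-face are free.

**Lemma 9.** *Let $v$ be a 4-vertex of a cluster, with neighbours $v_1,v_2,v_3,v_4$ in cyclic order, whose only 3-face is $vv_1v_2$. If two of its other three corners lie on 4-faces, then the third lies on a $7^+$-face or $v$ is weak. If $v$ is weak, then each of $v_3,v_4$ is a $5^+$-vertex or lies in no piece.*

*Proof.* Let $f_2,f_3,f_4$ be the faces at the corners $v_2vv_3$, $v_3vv_4$, $v_4vv_1$. By symmetry, assume that $f_2=vv_2xv_3$ is a 4-face. By (F4), $C=vv_1v_2xv_3$ is a 5-cycle.

*Case 1: $f_3=vv_3yv_4$ is a 4-face.* By (F1), $y\ne x$. Suppose that $y\neq v_2$.

- If $x\ne v_4$, then $vv_2xv_3yv_4$ is a 6-cycle.
- If $x=v_4$ and $y\ne v_1$, then $vv_1v_2v_4yv_3$ is a 6-cycle.
- If $x=v_4$ and $y=v_1$, then $N[v]$ violates (F6).

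So $y=v_2$. Now consider $f_4$. If it is a 4-face, the symmetric argument gives $y=v_1$, a contradiction. If it is a 5-face, then by (F4) it repeats the corner $vv_4v_2$ of $f_3$. If it is a 6-face, then $v_1v_4$ is an edge by (F2), so $x=v_4$ by (F3) applied to $C$, and $N[v]$ violates (F6). Hence $f_4$ is a $7^+$-face.

*Case 2: $f_4=vv_1yv_4$ is a 4-face and $f_3$ is a $5^+$-face.* If $f_3$ is a 6-face, then it contains the edge $v_3v_4$ by (F2). By (F3), $x=v_4$, and symmetrically $y=v_3$. Then $v_3v_4$ lies on three faces, which is impossible. This proves the first assertion.

Now let $f_3=vv_3qpv_4$ be a 5-face. Suppose that $v_3$ is a 4-vertex in a piece, with neighbours $x,v,q,t$ in cyclic order. A bead containing $v_3$ would contain an edge of $f_2$, and hence the cluster edge $vv_2$ by Lemma 6. So $qv_3t$ or $xv_3t$ is a 3-face.

If $qv_3t$ is a 3-face, then $t=v_4$ by (F4). Then $v_4\ne x$ is an apex of $vv_3$ outside $C$, contrary to (F3).

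If $xv_3t$ is a 3-face, then $t=v_1$ by (F3) and (F4). Applying (F3) to $f_3$ gives $v_1=p$, since $t\ne q$. Thus $v_4$ is an apex of $vv_1$, so $x=v_4$, and $N[v]$ violates (F6).

The argument for $v_4$ is symmetric. ∎

**Lemma 10.** *No 4-vertex lies on four 4-faces.*

*Proof.* Let the faces be $vv_ix_iv_{i+1}$ for $i\in\mathbb Z_4$. By (F1), $x_i\ne x_{i+1}$. As there is no 6-cycle, for each $i$ we have $x_i=v_{i+2}$ or $x_{i+1}=v_i$. The second alternative for $i$ excludes the first for $i+1$. So one alternative holds for all $i$. In either case $N[v]$ induces $K_5$. ∎

## 3. Proof of Theorem 5

Give each face a weight $w$ according to its length:

| length | 3 | 4 | 5 | 6 | 7 | $\ge8$ |
|---|---|---|---|---|---|---|
| $w$ | $-1/3$ | $0$ | $1/5$ | $1/3$ | $3/7$ | $1/2$ |

Thus a face of length $\ell$ has $w=\min(1-4/\ell,\,1/2)$. Each of the two sides of an edge has the weight of its face.

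Give each edge a charge equal to the sum of the weights of its sides, and give each vertex $v$ the charge $d(v)-4$. By Euler's formula, the total charge is at most
$$(2|E|-4|F|)+(2|E|-4|V|)=4(g-2).$$
Apply the following rules in order.

**R1.** An edge in a piece gives its charge to that piece. A free edge gives half of its (nonnegative) charge to each end. The exception is a free edge at a weak vertex: it has charge $1/5$, and gives $11/60$ to the weak end and $1/60$ to the other end. By Lemma 9, the other end is not a 4-vertex of a piece.

**R2.** A 4-vertex in exactly one piece gives that piece everything it has received.

**R3.** A 5-vertex in exactly one piece gives it 1. A 5-vertex in two pieces gives $1/2$ to each if it has degree 2 in both. Otherwise it gives $4/5$ to the piece in which it has degree 3, and $1/5$ to the other.

**R4.** A $6^+$-vertex $v$ gives $d_X(v)/3$ to each piece $X$ containing it.

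All vertices now have nonnegative charge. For a fixed piece $X$, let $\mu$ be its charge and let $\gamma(v)\geq 0$ be the amount it received from $v$. Rules R3 and R4 give:

**(G1)** Let $d(v)\ge5$. Then $\gamma(v)\ge1/2$, unless $v$ is a 5-vertex with $d_X(v)=2$ whose other three edges lie in a piece, in which case $\gamma(v)=1/5$. Also $\gamma(v)\ge4/5$ if $d_X(v)=3$, and $\gamma(v)\ge1$ if $d_X(v)=4$.

If $X$ is a cluster with $k$ faces, write $w_e$ for the weight of the outer face of a boundary edge $e$. Then
$$\mu=-k+\sum_e w_e+\sum_{v\in V(X)}\gamma(v).$$

**(G2)** Let $e,e'$ be the boundary edges of a cluster $X$ at $v$. If $d_X(v)=3$, or if $v$ is incident with a free edge, then $\gamma(v)\ge(w_e+w_{e'})/2$.

For $d(v)\ge5$ this follows from (G1), since weights are at most $1/2$. For $d(v)=4$, all edges at $v$ outside $X$ are free. The two outer faces continue along two different sides of these edges, and $v$ passes on at least half of the charge of each such edge.

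**Lemma 11.** *Every cluster has $\mu\ge|V(X)|/105$.*

*Proof.* We treat the four types in turn.

**Triangle $abc$.** Put $\sigma(v)=\gamma(v)+(w_e+w_{e'})/2$, where $e,e'$ are the edges of $X$ at $v$. Then $\mu=\sigma(a)+\sigma(b)+\sigma(c)-1$.

- If $d(v)\ge5$, then $\sigma(v)\ge1/2$ by (G1) and Lemma 8.
- If $v$ is weak, then $\sigma(v)=11/30$.
- If $v$ is any other 4-vertex lying in only one piece, then $\sigma(v)$ is the sum of the weights at its other three corners. This is at least $2/5$ by Lemma 9.
- If $v$ is a 4-vertex in two pieces, then both outer faces at $v$ are $6^+$-faces by Lemma 8. So $\sigma(v)\ge8/21$ unless both are 6-faces.

Hence $\mu\ge1/30$, unless $a,b,c$ are all 4-vertices in two pieces and all outer faces are 6-faces.

In that case the lobes give each edge of $X$ an apex outside $X$. Three distinct apexes would yield a 6-cycle, so some vertex $x$ is adjacent to $a$, $b$ and $c$. The second pieces at $a$ and $b$ give $ax$ and $bx$ apexes outside $\{a,b,c,x\}$. This contradicts (F5).

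**Diamond with faces $uva$, $uvb$.** Let $W$ be the sum of $w_e$ over the four boundary edges. By (G2),
$$\mu\ge\tfrac32W-2,\qquad\text{and}\qquad \mu\ge2W-2\ \text{ if $ab$ is a free edge}.$$
The outer face of $ua$ contains a walk $suat$, where $s\notin V(X)$ and $t\ne v$ by (F1).

- If it is a 4-face, then $t=b$, since otherwise $subvat$ is a 6-cycle. So $ab$ is an edge, and $ub$ has the outside apex $s$.
- If it is a 5-face, then it is $suatv$ by (F4). So $uv$ has the outside apex $s$, and the face has the corner $usv$.

Symmetric statements hold for the other boundary edges.

*Case 1: some outer face, say that of $ua$, is a 4-face.* By (F5), $ub$ is the only edge of $G[V(X)]$ with an outside apex. So $ab$ is free, and the other three outer faces are $6^+$-faces.

If the outer face of $va$ were a 6-face, it would have the lobe $vab$. Since $avb$ is not a corner by (F1), $vab$ would be one. Together with the corners $uav$ and $uab$, this violates (F1). Hence $W\ge\frac23+\frac37$ and $\mu\ge\frac4{21}$.

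*Case 2: no outer face is a 4-face, and some outer face, say $suatv$, is a 5-face.* If a second, distinct outer face is a 5-face, then $uv$ has two outside apexes by (F1). So $d(u),d(v)\ge5$, and $\mu\ge-2+\frac45+\frac85=\frac25$.

Otherwise all other outer faces are $6^+$-faces. If $t=b$, then $ab$ is free by (F5) and $W\ge\frac25+\frac23$, so $\mu\ge\frac2{15}$. If $t\ne b$, then $d(v)\ge5$ and $W\ge\frac65$, so $\mu\ge-2+\frac65+\frac45+\frac4{15}=\frac4{15}$.

*Case 3: all outer faces are $6^+$-faces.* If one is a $7^+$-face, then $W\ge\frac{10}7$ and $\mu\ge\frac17$. So assume that all are 6-faces.

If $ab$ were not an edge, the lobes would give all four boundary edges outside apexes. These coincide by (F3), contrary to (F6). So $ab$ is an edge. If it is free, then $\mu\ge\frac23$.

Otherwise $ab$ has an outside apex, so by (F5) no edge of $X$ has one. The edge $us$ lies in a lobe, whose third vertex must then be outside $X$. Hence $d(u)\ge5$, and $\mu\ge-2+\frac43+\frac45+\frac13=\frac7{15}$.

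**Fan with faces $cv_1v_2$, $cv_2v_3$, $cv_3v_4$.** Let $f_1,f_{12},f_{23},f_{34},f_4$ be the outer faces of $cv_1,v_1v_2,v_2v_3,v_3v_4,v_4c$, with weights $w_1,w_{12},w_{23},w_{34},w_4$.

Any two vertices of $X$ are joined in $X$ by paths of lengths 2 and 3. Except for the pairs $\{c,v_2\}$ and $\{c,v_3\}$, they are also joined by a path of length 4. Consequently any chord is free, and a short face with an edge in $X$ can leave $V(X)$ only along a path of the form $czv_2$ or $czv_3$.

If there is a chord at $v_1$, then $cv_2$ has no outside apex, because of the path $cv_4v_3v_1v_2$ or $cv_3v_4v_1v_2$. Symmetrically, if there is a chord at $v_4$, then $cv_3$ has no outside apex. We deduce three statements, whose mirror images also hold.

(i) *If $f_1$ is short, it contains a chord at $v_1$.* Indeed, its other edge at $v_1$ stays inside $V(X)$, and is not $v_1v_2$ by (F1).

(ii) *$f_{12}$ is a $6^+$-face, and a $7^+$-face unless $v_1v_3$ is a chord.* Suppose it is short and contains the walk $sv_1v_2t$. As in (i), $sv_1$ is a chord. Then $t\in V(X)$, so $t=v_4$ by (F1), which gives a second chord. If it is a 6-face, then its lobe on $v_1v_2$ is $v_1v_2v_3$, by (F2), (F3) and (F6).

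(iii) *If $f_{23}$ is short, then it is a 5-face, $X$ has no chord, and $d(c)\ge6$. If it is a 6-face, then $v_1v_3$ or $v_2v_4$ is a chord.* Suppose it is short and contains the walk $sv_2v_3t$. By (F1), $s$ is $v_4$ or an outside apex of $cv_2$, and $t$ is $v_1$ or an outside apex of $cv_3$. If $s=v_4$, both options for $t$ are excluded, and symmetrically $t\ne v_1$. So the face is $csv_2v_3t$, and the first claim follows. The second follows from (F2) and (F3).

By (G2),
$$A:=w_{12}+w_{23}+w_{34}+\gamma(v_2)+\gamma(v_3)\ \ge\ \tfrac32(w_{12}+w_{34})+2w_{23}.$$

*Case 1: $d(c)\ge5$.* Then $\gamma(c)\ge1$. If $f_{23}$ is short, then (i)–(iii) give $A\ge\frac97+\frac25$ and $w_1,w_4\ge\frac13$. Hence $\mu\ge\frac{37}{105}$.

Otherwise, since there is at most one chord, (ii) gives $A\ge\frac32(\frac13+\frac37)+\frac23=\frac{38}{21}$. By (i), (ii) and (G2), we have $w_1+\gamma(v_1)\ge\frac16$ and $w_4+\gamma(v_4)\ge\frac16$. So $\mu\ge-3+\frac{38}{21}+\frac13+1=\frac17$.

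*Case 2: $d(c)=4$.* Now $f_1=f_4$ contains the corner $v_1cv_4$. If it were short, then (i) would make it the 3-face $cv_1v_4$. So it is a $6^+$-face, and by (F2) it is a $7^+$-face unless $v_1v_4$ is a chord. By (iii), $f_{23}$ is a $6^+$-face. Up to symmetry there are three possibilities.

- *There is no chord.* All outer faces are $7^+$-faces, and the bounds $w_e\ge\frac37$ and $\gamma(v_2),\gamma(v_3)\ge\frac37$ give $\mu\geq0$. As there is no light diamond, one of $v_1,v_2,v_3$ is a $5^+$-vertex. By (G1), this improves the bound to $\mu\ge\frac15$.
- *The chord is $v_1v_4$.* Then (G2) applies to every $v_i$, and
$$\mu\ge-3+2(w_{12}+w_{23}+w_{34})+3w_1\ge-3+\tfrac{18}7+1=\tfrac47 .$$
- *The chord is $v_1v_3$.* Then (G2) applies to $v_1,v_2,v_3$, and
$$\mu\ge-3+2w_{12}+2w_{23}+\tfrac32w_{34}+\tfrac52w_1\ge-3+\tfrac43+\tfrac{12}7=\tfrac1{21}.$$

**Wheel.** By (F1), the outer face of a rim edge continues at both ends along edges outside the wheel. By Lemma 6 it is not short, and the rim edge cannot lie in one of its lobes. So it is a $7^+$-face. At least two rim vertices are $5^+$-vertices, since there is no light diamond. Hence
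$$\mu\ge-4+4\cdot\tfrac37+2\cdot\tfrac37+2\cdot\tfrac45=\tfrac6{35}.\qquad∎$$

**Lemma 12.** *Every bead has $\mu\ge0$. A bead that is not plain has $\mu\ge5/21$.*

*Proof.* Let $B$ be a bead with tips $x,y$. Its edges have 18 sides. Let $m$ be the number of short faces with an edge in $B$; these lie in $B$ by Lemma 6. Call the remaining sides *long*, and let $L$ be their number. Then $L\le18-3m$, and
$$\mu=18-4m-\sum_{\text{long sides}}(1-w)+\sum_{v\in V(B)}\gamma(v).\tag{1}$$

Call a corner *mixed* if exactly one of its edges is in $B$. Each tip has a positive even number of mixed corners, and they lie on $6^+$-faces. So $L\ge4$, and hence $m\le4$.

Suppose that a tip $x$ has degree 4. Its fourth edge lies in no triangle by Lemma 6. So this edge is free, and by (F2) both mixed corners at $x$ lie on $7^+$-faces. Thus $\gamma(x)\ge\frac37$, and two long sides at $x$ have weight at least $\frac13+\frac2{21}$.

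Compared with weight $\frac13$ on every long side, such a tip therefore contributes at least $\frac37+\frac4{21}=\frac{13}{21}$ to (1). A tip of larger degree contributes $\gamma\ge\frac45>\frac{13}{21}$. Hence
$$\mu\ge 6-2m+\tfrac{26}{21}+\sum_{v\text{ in the core}}\gamma(v).$$
This is at least $\frac5{21}$ if $m\le3$ or if $B$ is not plain.

Now let $B$ be plain and $m=4$. The two tips and two core vertices induce $K_4^-$, so some tip is a $5^+$-vertex. If $L\le5$, then $\mu\ge2-\frac{10}3+\frac{13}{21}+\frac45>0$. So assume that $L=6$.

An *arc* is a maximal subwalk of edges of $B$ in a facial walk that also uses other edges. Arcs end at mixed corners, and therefore at tips. They cover at least four of the six long sides. So no $6^+$-face lies entirely in $B$, and the arcs have total length 6.

The number of arcs between $x$ and $y$ is even, and each has length at least 2. An arc from a tip to itself has length at least 3. This leaves two cases.

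*Case 1: there are two arcs between $x$ and $y$, of lengths $3,3$ or $2,4$.* For either arc, the rest of its facial walk runs from $y$ to $x$ and starts with an edge outside $B$. If it first returns to $B$ at $x$, it has length at least 5 by Lemma 6. If it first returns at $y$, it has length at least $3+2$.

So all six long sides lie on $7^+$-faces, and at least four lie on $8^+$-faces. By (1),
$$\mu\ge2-4\cdot\tfrac12-2\cdot\tfrac47+\tfrac37+\tfrac45>0 .$$

*Case 2: each tip has one closed arc, of length 3.* Let $w_x,w_y$ be the weights of the faces of these arcs. By (1),
$$\mu=(3w_x+\gamma(x)-2)+(3w_y+\gamma(y)-2).$$
By symmetry it suffices to show that the first bracket is nonnegative. This is clear if $\gamma(x)\ge1$.

If $d(x)=4$, the face consists of a walk $zxpqxz$ followed by a closed walk at $z$ of length at least 3. It is an $8^+$-face containing both sides of $xz$. So $w_x=\gamma(x)=\frac12$, and the bracket is 0.

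In the remaining case $d(x)=5$, $\gamma(x)=\frac45$, and the other two edges at $x$ lie on a 3-face $xab$. A 6-face through the arc would have $xab$ as a lobe, contrary to (F2). So the bracket is at least $\frac97+\frac45-2>0$. ∎

**Completion of the proof.** Let every cluster and every non-plain bead return $1/105$ to each of its vertices. By Lemmas 11 and 12, all charges are still nonnegative. We claim that each $v\in R$ now has charge at least $\max(1/105,\,d(v)/630)$.

If $d(v)\ge7$, then $v$ has at least $2d(v)/3-4$, which suffices. So let $d(v)\le6$; we need charge $1/105$. This is clear if $v$ lies in a cluster or a non-plain bead.

Suppose that $v$ lies in no piece. If $d(v)\ge5$, it has charge at least 1. If $d(v)=4$, it lies on a $5^+$-face by Lemma 10, and has received at least $1/60$.

Otherwise $v$ lies only in plain beads. Since it is not beaded, it has degree 5 or 6 and is a tip of exactly one of them. It keeps what it receives from its free edges. One of these lies on a $6^+$-face by Lemma 6, so $v$ has at least $1/6$.

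This proves the claim. The total charge is at most $4(g-2)$, so both inequalities of Theorem 5 follow.

Finally, let $R=\emptyset$. The edges outside plain beads form a matching on the tips of degree 4. Replacing each plain bead by an edge between its tips gives a connected 2-regular multigraph. If there are $s$ beads and $t$ matching edges, Lemma 6 gives $2(s-1)+t\ge5$. So $G$ is a necklace. ∎

## 4. Proofs of Theorems 1–3

We first compute one coefficient. For a bead with core $p,q,r$ and tips $x,y$, the graph polynomial is, up to sign,
$$\Delta\prod_{z\in\{p,q,r\}}(z-x)(z-y),\qquad \Delta=(p-q)(p-r)(q-r).$$
For $a+b=3$, the coefficient of $x^ay^b$ is $-\Delta e_ae_b$, where $e_i$ is the $i$th elementary symmetric polynomial in $p,q,r$. The coefficient of $p^3q^2r$ is 1 in $\Delta e_0e_3$, and it is $3-1-1=1$ in $\Delta e_1e_2$. So the coefficient of $p^3q^2r$ in the polynomial of the bead is $\pm h(x,y)$, where
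$$h(x,y)=x^3+x^2y+xy^2+y^3.\tag{2}$$
All coefficients of $h$ are positive, so there is no cancellation in products of such polynomials.

Call a string *light* if its ends are distinct nonadjacent 4-vertices.

**Lemma 13.** *An obstruction $H$ is connected, has minimum degree at least 4, and contains no light diamond and no light string.*

*Proof.* Connectivity is clear. For a nonempty set $S\subseteq V(H)$, put $f(v)=3-|N(v)\setminus S|$ for $v\in S$. Suppose that:

1. $f\geq 0$ and $H[S]$ is weakly $f$-degenerate;
2. $P_{H[S]}$ has a monomial with nonzero coefficient in which each $v$ has exponent at most $f(v)$.

Then each of the five properties passes from $H-S$ to $H$, as follows.

- For weak degeneracy, delete the vertices of $H-S$ first.
- For the three colouring properties, colour $H-S$ first. Each $v\in S$ retains at least $f(v)+1$ colours, and a weakly $f$-degenerate graph is DP-colourable from lists of these sizes [2].
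- For the Alon–Tarsi number, multiply the monomials for $H-S$ and $H[S]$ by $\prod_{v\in S}v^{|N(v)\setminus S|}$. Comparing degrees in the variables outside $S$ shows that the coefficient of this monomial in $P_H$ is, up to sign, the product of the two coefficients.

So no such $S$ exists. A single vertex of degree at most 3 would be such a set.

For a light diamond with triangles $uva$ and $uvb$, we have $f(u)=f(v)=2$ and $f(a)=f(b)=1$. Delete $u$ saving $a$, and then delete $b,v,a$. The monomial $u^2vab$ has coefficient $\pm1$. So conditions 1 and 2 hold.

For a light string with cores $\{p_i,q_i,r_i\}$, we have $f(x_0)=f(x_s)=2$ and $f=3$ elsewhere. For $i=1,\dots,s$ in turn, delete $p_i$ saving $x_{i-1}$. This is legal because at that moment $f(p_i)=3>2=f(x_{i-1})$. Afterwards $f(x_s)=1$ and $f=2$ elsewhere. Delete the remaining vertices in the order
$$x_s,\ q_s,\ r_s,\ x_{s-1},\ \dots,\ q_1,\ r_1,\ x_0 .$$
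Each has at most two earlier neighbours, and $x_s$ has none. This proves condition 1.

The monomial $\prod_i x_{i-1}^2x_i$ has positive coefficient in $\prod_i h(x_{i-1},x_i)$. By (2), this proves condition 2. ∎

Let $H$ be a $C_6$-free obstruction. Since $K_5$ fails all five properties, either $H=K_5$ or $H$ satisfies the hypotheses of Theorem 5. Moreover, $H$ is not a necklace with two or more links, because such a necklace contains a light string.

**Proof of Theorem 2.** By Theorem 5, every $C_6$-free obstruction other than $K_5$ has Euler genus at least 2. ∎

**Proof of Theorem 1.** By Theorem 5, every obstruction contained in $G$ is $K_5$, $N_s^1$ or $N_s^0$.

(a) In a proper 4-colouring, the two tips of a bead have the same colour. Hence $N_s^1$, like $K_5$, is not 4-colourable.

On the other hand, $\mathrm{AT}(N_s^0)\le4$ by (2), since $\prod_i x_i^3$ has positive coefficient in the cyclic product $\prod_i h(x_{i-1},x_i)$. So if $\mathrm{AT}(G)>4$, then $G$ contains $K_5$ or some $N_s^1$. Part (a) now follows from $\chi\le\mathrm{ch}\le\chi_P\le\mathrm{AT}$.

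(b) It remains to show that $N_s^0$ is not DP-4-colourable. Give every vertex the list $\mathbb Z_4$, and fix a bead $B$ with a tip $x$. On the three edges from $x$ to the core of $B$, let colour $i$ at $x$ conflict with colour $i+1$. On all other edges, let equal colours conflict.

The other beads force all tips to have the same colour $i$. The core triangle of $B$ can then use neither $i$ nor $i+1$, so it cannot be coloured.

(c) Suppose that $G$ has a connected subgraph of minimum degree at least 5. Two copies of $K_5$ in it share at most one vertex, since there is no 6-cycle. So a vertex in $k$ copies has degree at least $\max(5,4k)$.

Delete one edge from each copy. The result is connected and $K_5$-free, with minimum degree at least 4. Each 4-vertex is an end of a deleted edge, and its three remaining neighbours in that copy are $5^+$-vertices. So the graph has no light diamond and is not a necklace. This contradicts Theorem 5. ∎

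**Proof of Theorem 3.** Assume that $H$ is not $K_5$, $N_s^0$ or $N_s^1$. Then Theorem 5 applies, and $R\ne\emptyset$. If $H$ is $K_5^-$-free, then $R=V(H)$, which gives the bound $420(g-2)$.

In general, group the plain beads into maximal strings whose inner tips are beaded 6-vertices. These vertices cannot close up into a ring, since $H$ is connected and $R\neq\emptyset$. So each end of a string is in $R$ or is a 4-vertex.

Suppose that neither end of some string is in $R$. If the ends are adjacent, then $R=\emptyset$; otherwise the string is light. Both are impossible. So every string uses three edges at a vertex of $R$, and there are at most $840(g-2)$ strings.

Let $U$ consist of $R$ and the ends of the strings. Then $|U|\le1260(g-2)$, and $H$ is $H[U]$ with the strings attached.

For the algorithm, form $G^*$ from the input $G$ by identifying the tips of every copy of $K_5^-$ in $G$. If a loop arises, $G$ is not 4-colourable. Otherwise $G$ is 4-colourable if and only if $G^*$ is.

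Suppose that there is no loop and that $G$ contains an obstruction $H$ to 4-colourability. Then $H$ is not $K_5$ or $N_s^1$, which create loops, and it is not $N_s^0$, which is 4-colourable. Take $U$ as above. A 4-colouring of the subgraph of $G^*$ induced by the image of $U$ would give both ends of each string the same colour, and so would extend to $H$. It therefore suffices to test all induced subgraphs of $G^*$ with at most $1260(g-2)$ vertices. ∎

## 5. Proof of Theorem 4

We use a ball-growth argument in the style of Postle and Thomas [8]. We also use the standard fact that a connected embedded graph lies in a disc if its fundamental cycles with respect to some spanning tree are contractible.

Let $r\ge1$. Suppose that the graph contains an obstruction $H$, and that all cycles of length at most $2r+1$ are contractible. We show that $r=O(\log(g+2))$.

Since triangles are contractible, $H$ is $K_5$-free. We claim that $H$ has no bead. A bead would lie in a disc, so its core would bound a disc $D$ with one tip inside. In the part of $H$ drawn in $D$, the three core vertices have degree at least 3 and all other vertices have degree at least 4.

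Replace each vertex of the cube graph by a copy of this plane graph, attaching one cube edge to each core vertex. The result is planar and has minimum degree at least 4. It is $C_6$-free, because every new cycle has length at least 8. This contradicts the 3-degeneracy of $C_6$-free planar graphs [6], and proves the claim.

Theorem 5 now gives $|V(H)|\le420g$. Let $V_i$ be the set of vertices of $H$ within distance $i$ of a fixed vertex. For $1\le i\le r$, a breadth-first search tree shows that $H[V_i]$ is planar.

Fix a connected 5-regular graph $Z$ of girth at least 7, and let $g_0$ be its Euler genus. Attach a copy of $Z$ to $H[V_i]$ at each vertex of $V_i\setminus V_{i-1}$, by identifying one vertex. The resulting graph satisfies the hypotheses of Theorem 5 and has no bead. Its Euler genus is at most $g_0|V_i\setminus V_{i-1}|$. Hence
$$|V_i|\le420g_0\,|V_i\setminus V_{i-1}|\qquad(1\le i\le r).$$
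It follows that
$$\Bigl(1+\frac1{420g_0}\Bigr)^r\le|V_r|\le420g,$$
so $r=O(\log(g+2))$. ∎

**Sharpness.** The orders of magnitude in Theorems 3 and 4 are best possible. There are arbitrarily large $n$-vertex graphs with bounded degree, girth $\Omega(\log n)$ and chromatic number at least 5 [7]. Their Euler genus is $O(n)$, so the logarithm in Theorem 4 is needed. The obstructions they contain are $\{K_5^-,C_6\}$-free, have unbounded order, and have Euler genus at most linear in their order.
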